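# Dissipation Induced Instabilities without Linear Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch, Krishnaprasad, Marsden and Ratiu proved that internal friction destabilizes a formally unstable relative equilibrium, provided that a linear coupling from the rotational to the internal variables is injective. We replace this hypothesis by a nonlinear one, which depends on the same data and can hold when the linear coupling is zero. Consider an analytic system with any Lie symmetry group, and a relative equilibrium with nondegenerate Arnold form. If it is not a local minimum of the reduced energy, then it is unstable unless the locked system has a complex wobble for which every harmonic of the centrifugal force vanishes. Resonances and degenerate potentials are allowed. For the rotation group we determine exactly which first order inertia data force instability. We also give a necessary and sufficient condition for stability when the second variation is nondegenerate. Examples include a rigid body with a single rotor on its spin axis.

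## 1 Introduction

Since Thomson and Tait it has been understood that friction destroys gyroscopic stabilization. Bloch, Krishnaprasad, Marsden and Ratiu [1994], cited below as BKMR, extended this principle to relative equilibria of mechanical systems with a nonabelian symmetry group $G$. The friction is internal, so that momentum is conserved. Their Theorem 4.2 gives spectral instability when the second variation of the energy is indefinite and a rigid-internal coupling operator $C^T$ is injective.

Some coupling is needed, since a rigid body spinning about its minor axis is unaffected by a damped oscillator that does not interact with it. Injectivity, however, is a strong requirement. It calls for at least as many internal variables as the dimension of the coadjoint orbit. Moreover, discrete symmetries of a mechanism often force $C=0$.

The linear theory is now well developed. Inertia theorems count unstable eigenvalues under weaker, controllability type hypotheses; see Ostrowski and Schneider [1962], Wimmer [1974], Maddocks and Overton [1995], and the survey of Krechetnikov and Marsden [2007]. Cheng, Lin and Wang [2026] obtain the count for coercive damping in infinite dimensions, without compactness. These results cannot decide stability when the modes of negative energy stay on the imaginary axis.

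Two nonlinear methods are available in that case. The invariance principle (Krasovskii [1963]) requires knowledge of all nearby motions that dissipate nothing. Haus and Bambusi [2012] and Arsenault and Mazzone [2023] determine those motions for particular models. The theory of critical cases computes normal forms, which depend on the resonances and on higher derivatives of the system; see Peiffer and Savchenko [2000] and Kozlov and Furta [2013]. The physical mechanism is also known. Efroimsky and Lazarian [2000] emphasized dissipation at twice the wobble frequency of an asteroid, and Kevrekidis, Pelinovsky and Saxena [2015] showed how a harmonic of a negative energy mode can destabilize a nonlinear wave.

We ask whether there is a general criterion that uses only the data entering $C$ and the Arnold form, namely the momentum, the locked inertia tensor and its first derivative. Our answer is:

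> *Internal friction destabilizes a relative equilibrium that does not minimize the energy, unless the locked system can wobble without exciting the internal variables at any harmonic.*

To make this precise, let $G$ act freely and properly on a finite dimensional configuration space $Q$, preserving a smooth metric and a smooth potential $V$. Let $s\in\mathbb R^n$, $n\ge1$, be coordinates on the shape space $Q/G$. Friction is given by a Rayleigh function $\frac12\langle R(s)\dot s,\dot s\rangle$, with $R$ positive definite and of any size. We call the system *analytic* if its metric and potential are real analytic.

Let $z_e$ be a relative equilibrium with shape $s=0$ and momentum $\mu$, and let $H$ be the reduced energy. Throughout, *stable* means Lyapunov stable for the damped system on the reduced space at momentum $\mu$.

Write $\mathbb I(s)$ for the locked inertia tensor and $\pi$ for the body momentum, which lies on the coadjoint orbit $\mathcal O$ through $\mu$. Put

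$$h(s,\pi)=\tfrac12\langle\pi,\mathbb I(s)^{-1}\pi\rangle,\qquad F_i(s,\pi)=\tfrac12\langle\pi,D_i\mathbb I^{-1}(s)\,\pi\rangle ,$$

where $D_i$ is the covariant derivative of the mechanical connection. Thus $-F$ is the centrifugal force on the shape. The Arnold form $A_\mu$ is the Hessian of $h(0,\cdot)|_{\mathcal O}$ at $\mu$. When it is nondegenerate, $\Lambda$ denotes the internal block of the second variation of the amended potential (see §2).

**Definition.** A ***silent wobble*** is a nonconstant formal power series $\pi(u)=\mu+\pi_1u+\pi_2u^2+\cdots$ on the complexification of $\mathcal O$ such that, for some $\omega>0$,

$$i\omega u\,\pi'(u)=\operatorname{ad}^*_{\mathbb I(0)^{-1}\pi(u)}\pi(u),\qquad F(0,\pi(u))=F(0,\mu). \tag{1.1}$$

With $u=e^{i\omega t}$, the first equation is the Euler equation of the locked system. The second says that every harmonic of the force vanishes. Neither involves the potential, the friction, the internal metric, or the second derivatives of $\mathbb I$.

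**Theorem 1.1 (Arbitrary groups).** *Suppose that $A_\mu$ is nondegenerate and that $z_e$ is not a local minimum of $H$. Suppose also that the system is analytic, or that $\delta^2H(z_e)$ is nondegenerate. Then $z_e$ is unstable in each of the following cases:*

*(i) there is no silent wobble;*

*(ii) $A_\mu$ is positive definite;*

*(iii) $\Lambda$ has a negative eigenvalue.*

The main assertion is (i). Injectivity of $C^T$ excludes silent wobbles already at their lowest harmonic. In general the instability is nonlinear only, and the spectrum may remain in the closed left half plane. The proof has two steps.

**Step 1.** *Show that stability forces $\mu$ to be a nonisolated point of a complex analytic set attached to the single shape $s=0$.* The invariance principle supplies frictionless motions at unknown nearby shapes. In the real domain these motions shrink to a point, but their complexifications do not.

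**Step 2.** *Show that this analytic set contains a separatrix of the locked Euler equation.* In a suitable direction of complex time the equation is hyperbolic, so small divisors do not arise.

For $G=SO(3)$ we obtain exact criteria. Let

$$\mathcal E(s)=\operatorname{span}\{\mathbf 1,\ \mathbb I(s)^{-1},\ D_1\mathbb I^{-1}(s),\dots,D_n\mathbb I^{-1}(s)\},$$

a space of symmetric $3\times3$ matrices. Call the data $(\mu,\mathbb I(0),D\mathbb I^{-1}(0))$ ***aligned*** if there is a symmetric matrix $K$, whose largest eigenvalue is simple with eigenvector $\mu$, such that

$$\mathcal E(0)\subset\operatorname{span}\{\mathbf 1,K\},\qquad \mathbb I(0)^{-1}=c\mathbf 1+bK\quad\text{with } b\ge0 .$$

Unless $\mathbb I(0)$ is scalar, this says that the spin is about the axis of strictly smallest moment and that $\dim\mathcal E(0)=2$.

Let $a(s)$ be the largest eigenvalue of $\mathbb I(s)^{-1}$, let $\bar a(s)=\frac13\operatorname{tr}\mathbb I(s)^{-1}$, and put

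$$U_\tau(s)=V(s)+\tfrac12|\mu|^2\big[(1-\tau)a(s)+\tau\bar a(s)\big]. \tag{1.2}$$

For a spin about the axis of strictly smallest moment, $U_0$ has Hessian $\Lambda$ at $0$. If $\Lambda>0$, then for small $\tau$ the function $U_\tau$ has a unique critical point $s(\tau)$ near $0$.

**Theorem 1.2 (The rotation group).** *Let $G=SO(3)$ and $\mu\neq0$.*

*(a) Suppose that the system is analytic and that $z_e$ is not a local minimum of $H$. If the data are not aligned, then $z_e$ is unstable. Conversely, any aligned data occur in an analytic system for which $z_e$ is stable and is not a local minimum.*

*(b) Suppose that $\delta^2H(z_e)$ is nondegenerate and indefinite. Then $z_e$ is stable if and only if the spin is about the axis of strictly smallest moment, $\Lambda>0$, and $\dim\mathcal E(s(\tau))=2$ for a sequence of positive $\tau$ tending to $0$.*

Part (a) assumes no nondegeneracy, so it includes symmetric and spherical bodies. For general groups we do not claim a converse to Theorem 1.1. A complete criterion would include, as the uncoupled case, the stability problem for all conservative Euler tops.

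Theorem 1.1 is proved in §§2–4 and Theorem 1.2 in §5. In §6 we show that one nonresonant negative mode that is not silent suffices for instability, and we find its rate of growth. Examples are given in §7.

## 2 The Energy-Momentum Method and the Linearized Equations

We use a local form of the setting of Simo, Lewis and Marsden [1991]. Trivialize $Q\to Q/G$ by a section that passes through the equilibrium configuration and is horizontal there. With $\xi=g^{-1}\dot g$, the kinetic energy is

$$\tfrac12\langle M\dot s,\dot s\rangle+\tfrac12\langle\mathbb I(\xi+\mathcal A\dot s),\xi+\mathcal A\dot s\rangle ,$$

where $\mathcal A=(\mathcal A_1,\dots,\mathcal A_n)$ is the mechanical connection and $\mathcal A(0)=0$. Put $p=M\dot s$ and $\pi=\mathbb I(\xi+\mathcal A\dot s)$. Then $(s,p,\pi)$, with $\pi\in\mathcal O$, describes the reduced space, $z_e=(0,0,\mu)$, and

$$H=\tfrac12\langle p,M^{-1}p\rangle+V(s)+h(s,\pi).$$

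We normalize $H(z_e)=0$.

The momentum conjugate to $s$ is $p+\mathcal A^*\pi$. Hamilton's equations with friction therefore read

$$\dot s=M^{-1}p,\qquad \dot\pi=\operatorname{ad}^*_{\mathbb I^{-1}\pi-\mathcal A\dot s}\pi,\qquad \dot p=-dV-F-R\dot s+O(|p|), \tag{2.1}$$

where the last term comes from the kinetic energy and

$$F_i=\partial_ih+\langle\pi,[\mathbb I^{-1}\pi,\mathcal A_i]\rangle . \tag{2.2}$$

This is the derivative of $h$ along the horizontal lift of $\partial/\partial s^i$ at fixed spatial momentum, as in §1. Along solutions,

$$\dot H=-\langle R\dot s,\dot s\rangle . \tag{2.3}$$

The vector field (2.1) has the form $X=(\mathbb J-\mathbb D)\,dH$. Here $\mathbb J$ is skew and invertible, and $\mathbb D$ has $R$ in the $(p,p)$ block and zeros elsewhere. If $(\mathbb J-\mathbb D)y=0$, then $\langle y,\mathbb Dy\rangle=0$, so $\mathbb Dy=0$ and hence $y=0$. Thus the equilibria of $X$ are the critical points of $H$. The linearization at $z_e$ is

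$$L=(\mathbb J-\mathbb D)\mathcal Q,\qquad \mathcal Q=\delta^2H(z_e),\qquad \ker L=\ker\mathcal Q .$$

Let $Y_s(\pi)=\operatorname{ad}^*_{\mathbb I(s)^{-1}\pi}\pi$ be the Euler field of the system locked at shape $s$. It is the Hamiltonian field of $h(s,\cdot)$ on $\mathcal O$. Let $T$ and $B$ be the derivatives at $\mu$, along $\mathcal O$, of $Y_0$ and of $F(0,\cdot)$. Since $\mathcal A(0)=0$, the map $B$ is also the mixed block of the Hessian of $V+h$.

For the rest of this section assume that $A_\mu$ is nondegenerate, so that $T$ is invertible. Then $h(s,\cdot)$ has a unique critical point $\pi_*(s)$ near $\mu$. Put

$$U(s)=V(s)+h(s,\pi_*(s)),\qquad \Lambda=\delta^2U(0).$$

Translate a chart on $\mathcal O$ to obtain coordinates $z$ vanishing at $\pi_*(s)$. The bracket term in (2.2) vanishes at $\pi_*(s)$, so

$$Y_s=T(s)z+O(|z|^2),\qquad dV+F=dU(s)+B(s)z+O(|z|^2), \tag{2.4}$$

with $T(0)=T$ and $B(0)=B$. In the variables $(s,p,z)$ we have the block diagonal form $\mathcal Q=\Lambda\oplus M^{-1}\oplus A_\mu$, and

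$$L(\delta s,0,\delta z)=(0,\,-\Lambda\,\delta s-B\,\delta z,\ T\,\delta z). \tag{2.5}$$

Comparison with equation (2.39) of BKMR identifies $B$ with $C^TL_\mu^{-1}A_\mu$, where $L_\mu$ is the orbit symplectic form. In particular, $B$ is injective exactly when $C^T$ is.

**Lemma 2.1.** *If $Te=\lambda e$, $Be=0$ and $e\ne0$, then $x=(0,0,e)$ satisfies $Lx=\lambda x$ and $L^T\mathcal Qx=-\lambda\mathcal Qx$. Hence both $\pm\lambda$ are eigenvalues of $L$. Every eigenvector of $L$ with a nonzero imaginary eigenvalue is of this form.*

**Proof.** The first identity follows from (2.5). Since $\mathbb D\mathcal Qx=0$, we have $L^T\mathcal Qx=-\mathcal Q\mathbb J\mathcal Qx=-\mathcal QLx$, and $\mathcal Qx\neq0$.

If $Lx=i\omega x$ with $\omega\neq0$ real, then $0=\operatorname{Re}(x^*\mathcal QLx)=-(\mathcal Qx)^*\mathbb D\,\mathcal Qx$. So $\delta p=0$, and (2.5) gives the rest. ∎

The next proposition is a consequence of the inertia theorem of Ostrowski and Schneider [1962]. That theorem says that if $\mathcal Q$ is symmetric and $\mathcal QL+L^T\mathcal Q<0$, then the number of eigenvalues of $L$ with positive real part equals the index of $\mathcal Q$, that is, the number of its negative eigenvalues.

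**Proposition 2.2.** *Suppose that $L$ has no eigenvalue with positive real part. Then $\Lambda\ge0$, and $\ker B$ contains a $T$-invariant subspace $N$ of dimension $\operatorname{index}A_\mu$ on which $A_\mu\le0$.*

**Proof.** Pass to the quotient by $\ker\mathcal Q=\ker L$, keep the same notation, and fix a basis. Let $k=\operatorname{index}A_\mu+\operatorname{index}\Lambda$.

For $\varepsilon>0$ the inertia theorem applies to $L-\varepsilon\mathcal Q^{-1}$. The unstable subspace of this matrix has dimension $k$. On it $\mathcal Q\le0$, because $\mathcal Q$ decreases along solutions and these solutions tend to $0$ in backward time. A limit of these subspaces as $\varepsilon\to0$ is an $L$-invariant subspace $N$ of dimension $k$ on which $\mathcal Q\le0$. The spectrum of $L|_N$ lies in the closed right half plane, and so it is imaginary.

Along a solution $x(t)$ in $N$, the function $\mathcal Q(x(t),x(t))$ is nonincreasing and nonpositive. It therefore has a finite limit as $t\to-\infty$. Being a finite sum of terms $ct^je^{i\theta t}$ with $\theta$ real, it is constant. Thus $\delta p\equiv0$, and (2.5) gives $Be^{tT}\delta z=-\Lambda\,\delta s$ for all $t$.

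It follows that $BT^j\delta z=0$ for $j\ge1$. Since $T$ is invertible, the Cayley–Hamilton theorem gives $B\,\delta z=0$, and then $\Lambda\,\delta s=0$. So in the quotient $N$ is a $T$-invariant subspace of $\ker B$. A nonpositive subspace of the nondegenerate form $A_\mu$ has dimension at most $\operatorname{index}A_\mu$. Hence $\operatorname{index}\Lambda=0$. ∎

When $B$ is injective, $N=0$, and we recover Theorem 4.2 of BKMR.

## 3 Rigid Motions and Lyapunov Instability

A ***rigid motion*** is a solution of (2.1), defined for all time, with constant shape. Equivalently, $s$ is constant, $p=0$, and

$$\dot\pi=Y_s(\pi),\qquad dV(s)+F(s,\pi(t))=0 . \tag{3.1}$$

We use the Łojasiewicz gradient inequality (see Bierstone and Milman [1988]): if $f$ is real analytic and $f(0)=0$, then $|f|^\theta\le C|df|$ near $0$ for some $C>0$ and $\theta\in(0,1)$. The following lemma is Krasovskii's argument. Analyticity was used in the same way for ordinary equilibria by Kozlov [1981].

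**Lemma 3.1.** *Suppose that $z_e$ is stable and is not a local minimum of $H$, and that the system is analytic or $\mathcal Q$ is nondegenerate. Then every neighborhood of $z_e$ contains a nonconstant rigid motion of negative energy.*

**Proof.** Take a small compact neighborhood of $z_e$. By stability, some solution with negative initial energy stays in it for $t\ge0$. On the $\omega$-limit set of this solution, $H$ is a negative constant. By (2.3), that set consists of rigid motions.

None of them is an equilibrium. Indeed, if $\mathcal Q$ is nondegenerate, then $z_e$ is an isolated critical point of $H$. If $H$ is analytic, the gradient inequality shows that $H=0$ at all nearby critical points. ∎

**Proposition 3.2.** *If the system is analytic and $A_\mu>0$, then every rigid motion in a sufficiently small neighborhood of $z_e$ has nonnegative energy.*

**Proof.** Along such a motion, $\delta=h(s,\pi)-h(s,\pi_*(s))$ is a nonnegative constant, and $|z(t)|^2\le C\delta$. Since $T(s)$ is uniformly invertible, the first equation of (2.4) shows that the mean of $z$ over $[0,t]$ is $O(\delta)+O(1/t)$. Averaging the force balance in (3.1) and letting $t\to\infty$ gives $|dU(s)|\le C\delta$.

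By the gradient inequality, $|U(s)|\le C\delta^{1/\theta}\le\delta$ in a small neighborhood. Hence $H=U(s)+\delta\ge0$. ∎

We now carry out Step 1. Fix an analytic chart $\zeta\in\mathbb R^d$ on $\mathcal O$, centered at $\mu$. The field $Y_s$ and the functions $F_i(s,\cdot)$ are linear combinations of finitely many fixed analytic fields and functions, with coefficients continuous in $s$. They therefore extend holomorphically to a ball in $\mathbb C^d$ that does not depend on $s$. This holds even if the system is only smooth. On that ball define

$$\varphi_{ij}(s,\zeta)=Y_s^{\,j}\big(\partial_iV(s)+F_i(s,\cdot)\big)(\zeta),\qquad 1\le i\le n,\quad j\ge0,$$

where $Y_s$ acts as a derivation. Put

$$\mathcal Z=\{\zeta:\ \varphi_{ij}(0,\zeta)=0\ \text{ for all } i,j\}.$$

This is a complex analytic set containing $0$. It consists of the points whose local complex trajectory under $Y_0$ satisfies $F(0,\pi)\equiv F(0,\mu)$. In particular, it is invariant under $Y_0$.

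**Proposition 3.3.** *If $0$ is an isolated point of $\mathcal Z$, then every rigid motion in some neighborhood of $z_e$ is constant.*

**Proof.** Choose a small sphere $|\zeta|=\rho$ in $\mathbb C^d$ that misses $\mathcal Z$. By compactness, finitely many of the functions $\varphi_{ij}(0,\cdot)$ have no common zero on it. The same functions have no common zero on the sphere for all small $s$.

Their common zeros inside the sphere then form a compact analytic subset of an open ball. Such a set is finite (Chirka [1989]). By (3.1), a rigid motion of shape $s$ lies in this finite set, so it is constant. ∎

## 4 Instability of Relative Equilibria

Step 2 rests on the following lemma. It is a nonlinear counterpart of the fact that a nonzero invariant subspace contains an eigenvector, which underlies the observability test of Hautus [1969]. Separatrices of holomorphic fields are a classical subject going back to Briot and Bouquet. We need one inside a prescribed invariant set.

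**Lemma 4.1.** *Let $Y$ be a holomorphic vector field near $0\in\mathbb C^d$, with $Y(0)=0$ and $DY(0)$ invertible. Let $\mathcal Z$ be an invariant analytic set in which $0$ is a nonisolated point. Then there are $\lambda\neq0$ and a nonconstant holomorphic germ $\gamma:(\mathbb C,0)\to(\mathcal Z,0)$ such that*

$$\lambda u\,\gamma'(u)=Y(\gamma(u)).$$

**Proof.** Choose $c\in\mathbb C$ so that $c\,DY(0)$ has no imaginary eigenvalue. The real time flow of $cY$ is hyperbolic at $0$, and its local stable manifold $W$ is a complex submanifold (Ilyashenko and Yakovenko [2008], §7). Take a small closed ball in which $0$ is the only complete orbit, and in which every forward orbit that stays converges to $0$.

Let $\zeta_k\to0$ in $\mathcal Z\setminus\{0\}$. Each of these points leaves the ball in one direction of time. After passing to a subsequence and changing the sign of $c$ if necessary, they all leave in backward time. The first exit times tend to $-\infty$. A limit of the exit points is therefore a nonzero point of $\mathcal Z$ whose forward orbit stays in the ball. Hence $0$ is not isolated in $\mathcal Z\cap W$.

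The field $Y$ is tangent to $W$, and the eigenvalues $\lambda_j$ of its restriction lie in an open half plane bounded by a line through $0$. By the Poincaré–Dulac theorem (ibid., §5), there are holomorphic coordinates on $W$ in which the linear part of $Y$ is in Jordan form and all nonlinear monomials are resonant. Order the coordinates by increasing $|\operatorname{Re}c\lambda_j|$, with lower triangular Jordan blocks. The equations are then triangular:

$$\dot x_j=\lambda_jx_j+P_j(x_1,\dots,x_{j-1}),\qquad P_j(0)=0 .$$

Consequently the sets $\mathcal Z_j=\mathcal Z\cap W\cap\{x_1=\dots=x_j=0\}$ are invariant. Let $j\ge1$ be the first index for which $0$ is isolated in $\mathcal Z_j$. One equation lowers the dimension by at most one, so $\mathcal Z_{j-1}$ is a curve at $0$. The function $x_j$ is nonconstant on each of its branches.

Parametrize one branch by $\gamma(u)$ so that $x_j(\gamma(u))=u^m$. By invariance, $Y(\gamma(u))=f(u)\gamma'(u)$ for small $u\neq0$, with $f$ scalar. The $x_j$ component reads $\lambda_ju^m=f(u)\,mu^{m-1}$. Thus $f(u)=\lambda u$ with $\lambda=\lambda_j/m$. ∎

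**Proof of Theorem 1.1.** Suppose that $z_e$ is stable. Then $L$ has no eigenvalue with positive real part, so $\Lambda\ge0$ by Proposition 2.2. This excludes (iii).

Suppose next that $A_\mu>0$. If $\mathcal Q$ is nondegenerate, then $\mathcal Q>0$, contrary to the hypothesis that $z_e$ is not a minimum. If the system is analytic, Lemma 3.1 contradicts Proposition 3.2. This excludes (ii).

It remains to produce a silent wobble. By Lemma 3.1 and Proposition 3.3, the point $0$ is not isolated in $\mathcal Z$. Apply Lemma 4.1 to $Y_0$, and write $\gamma(u)=e\,u^m+\cdots$ with $e\neq0$. The lowest order terms of the equations

$$\lambda u\gamma'=Y_0(\gamma),\qquad F(0,\gamma)=F(0,\mu)$$

give $Te=m\lambda e$ and $Be=0$. By Lemma 2.1, both $\pm m\lambda$ are eigenvalues of $L$. Hence $\lambda=i\omega$ with $\omega$ real and nonzero. Conjugating the coefficients of $\gamma$ if necessary, we may take $\omega>0$. Then $\gamma$ is a silent wobble, which excludes (i). ∎

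**Remarks.**

**1.** The silent wobble obtained in the proof is a convergent series.

**2.** The first nonzero coefficient $e$ of a silent wobble is an eigenvector of $T$ in $\ker B$. If $B=0$, the lowest order of the second equation in (1.1) gives $\delta^2F(e,e)=0$, where the Hessian is taken along $\mathcal O$ and extended bilinearly. Thus (i) holds whenever $B=0$ and $\delta^2F(e,e)\neq0$ for every eigenvector with imaginary eigenvalue, whatever the resonances.

The same method applies when the friction is only partial. In that case the test involves the full conservative system.

**Corollary 4.2.** *Let the system and $R$ be analytic, with $R$ only positive semidefinite. Suppose that $\mathcal Q$ is nondegenerate and indefinite, and that $z_e$ is stable. Then there are $\omega>0$ and a nonconstant holomorphic germ $x(u)$, with $x(0)=z_e$, such that $x(e^{i\omega t})$ solves the undamped equations and satisfies $R\dot s\equiv0$.*

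**Proof.** Let $\mathcal Z'$ be the complex zero set of $RM^{-1}p$ and of all its derivatives along $\mathbb J\,dH$. The limit sets in the proof of Lemma 3.1 lie in $\mathcal Z'\setminus\{z_e\}$. So Lemma 4.1 applies to $\mathbb J\,dH$ and $\mathcal Z'$.

The leading coefficient $x$ of the resulting curve satisfies $\mathbb J\mathcal Qx=m\lambda x$ and $\mathbb D\mathcal Qx=0$. The computation in Lemma 2.1 shows that $\pm m\lambda$ are eigenvalues of $L$. We conclude as before. ∎

## 5 The Rotation Group

Let $G=SO(3)$. The orbit $\mathcal O$ is the sphere $|\pi|=|\mu|$, and (2.2) becomes

$$D_i\mathbb I^{-1}=\partial_i\mathbb I^{-1}-[\hat{\mathcal A}_i,\mathbb I^{-1}], \tag{5.1}$$

where $\hat v$ is the matrix of $v\times(\cdot)$. Thus $D_i$ may be used in place of $\partial_i$ when differentiating a conjugation invariant function of $\mathbb I^{-1}$.

**Lemma 5.1.** *Let $\pi(t)$ be a nonconstant solution of Euler's equations that stays in a closed cap smaller than a hemisphere. Then it is periodic, and it circles a principal axis whose eigenvalue is simple and extreme. For a symmetric matrix $S$, the function $\pi\cdot S\pi$ is constant along it if and only if $S\in\operatorname{span}\{\mathbf 1,\mathbb I^{-1}\}$.*

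**Proof.** In the phase portrait of the free rigid body, the nonconstant solutions either circle such an axis or join antipodal points. The latter do not fit in the cap. Give the circled axis the number 3. The orbit is then

$$\pi_1=\rho_1\cos\phi,\qquad\pi_2=\rho_2\sin\phi,\qquad\pi_3=\pm(|\mu|^2-\pi_1^2-\pi_2^2)^{1/2}\ne0,$$

with $\rho_1,\rho_2>0$. It is invariant under each of the reflections $\pi_1\mapsto-\pi_1$ and $\pi_2\mapsto-\pi_2$.

If $\pi\cdot S\pi$ is constant, then separating its terms by parity shows that $S$ is diagonal. A diagonal $S$ gives a constant exactly when $(S_{11}-S_{33})\rho_1^2=(S_{22}-S_{33})\rho_2^2$. These matrices form a space of dimension two, which contains the independent matrices $\mathbf 1$ and $\mathbb I^{-1}$. ∎

**Proof of Theorem 1.2.** We begin with an argument common to both parts. Suppose that $z_e$ is stable. Lemma 3.1 gives nonconstant rigid motions shrinking to $z_e$, with shapes $s_k\to0$. By (3.1) and Lemma 5.1,

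$$\mathcal E(s_k)=\operatorname{span}\{\mathbf 1,\mathbb I(s_k)^{-1}\},\qquad\dim\mathcal E(s_k)=2. \tag{5.2}$$

Each orbit is symmetric under a half turn about the axis it circles. These axes therefore converge to the line through $\mu$.

Let $K(s)$ be the traceless part of $\mathbb I(s)^{-1}$. Put $K_k=\pm K(s_k)/\|K(s_k)\|$, where $\|K\|^2=\operatorname{tr}K^2$ and the sign is chosen so that the circled axis belongs to the largest eigenvalue. Along a subsequence $K_k\to K_\infty$. Then $\mu$ is an eigenvector for the largest eigenvalue of $K_\infty$, and

$$\mathcal E(0)\subset\operatorname{span}\{\mathbf 1,K_\infty\},\qquad\mathbb I(0)^{-1}=c\mathbf 1+bK_\infty \tag{5.3}$$

for some real $b$ and $c$.

*Part (a): stability implies alignment.* On the set where $K\ne0$, consider

$$\chi(s)=(\operatorname{tr}K^3)^2/(\operatorname{tr}K^2)^3 .$$

By (5.2), each $D_iK(s_k)$ is a multiple of $K(s_k)$. Since $\chi$ is invariant under conjugation and scaling of $K$, we have $d\chi(s_k)=0$.

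Within a small ball, the set $\{K\neq0,\ d\chi=0\}$ is semianalytic and relatively compact. It is therefore a finite union of connected analytic submanifolds (Bierstone and Milman [1988]), and $\chi$ is constant on each of them. So $\operatorname{tr}K_k^3$ takes finitely many values. Since $\operatorname{tr}K_k=0$ and $\operatorname{tr}K_k^2=1$, a subsequence of the $K_k$ has a fixed spectrum. Hence the largest eigenvalue of $K_\infty$ is simple.

If $b<0$ in (5.3), then $A_\mu>0$, contrary to Theorem 1.1(ii). So the data are aligned.

*Part (a): the converse.* Given aligned data, write $D_i\mathbb I^{-1}(0)=\alpha_i\mathbf 1+\beta_iK$. For small $s$, take $\mathcal A=0$, $M=\mathbf 1$ and

$$\mathbb I(s)^{-1}=(c+\alpha\cdot s)\mathbf 1+(b+\beta\cdot s+|s|^2)K .$$

Choose $V$ so that $V(s)+h(s,\mu)=|s|^4$. The function $\kappa=\frac12(\mu\cdot K\mu-\pi\cdot K\pi)$ is conserved by (2.1), and on $\mathcal O$ it has a strict local minimum $0$ at $\mu$. Moreover,

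$$H=\tfrac12|p|^2+|s|^4-(b+\beta\cdot s+|s|^2)\,\kappa .$$

Thus $H+(b+1)\kappa$ is nonincreasing and has a strict local minimum at $z_e$, so $z_e$ is stable. On the other hand, $H<0$ whenever $p=0$, $\beta\cdot s\ge0$ and $0<|s|^2<\kappa$. So $z_e$ is not a local minimum of $H$.

*Part (b): necessity.* By (5.3), $\mu$ is an eigenvector of every $D_i\mathbb I^{-1}(0)$, so $B=0$. The Hessian of $V+h$ is then block diagonal, so $A_\mu$ is nondegenerate. Hence $b\neq0$ and the largest eigenvalue of $K_\infty$ is simple. Theorem 1.1 now gives $b>0$ and $\Lambda>0$. In particular, the spin is about the axis of strictly smallest moment.

Consider any small $s$ with $\dim\mathcal E(s)=2$, and write $D_i\mathbb I^{-1}=\alpha_i\mathbf 1+\beta_i\mathbb I^{-1}$ there. Then

$$F_i=\tfrac12\alpha_i|\mu|^2+\beta_ih,\qquad\partial_ia=\alpha_i+\beta_ia,\qquad\partial_i\bar a=\alpha_i+\beta_i\bar a .$$

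Consequently

$$dV+F=dU_\tau(s)\quad\text{on the level set}\quad h=\tfrac12|\mu|^2\big[(1-\tau)a+\tau\bar a\big]. \tag{5.4}$$

The $k$th rigid motion lies on such a level set, with $\tau_k>0$ and $\tau_k\to0$. By (3.1) and (5.4), $s_k=s(\tau_k)$. Together with (5.2), this proves necessity.

*Part (b): sufficiency.* Suppose that the three conditions hold. By (5.4), for each small $\tau$ in the given sequence, the level curve near $\mu$ at shape $s(\tau)$ is a periodic rigid motion. These periodic orbits shrink to $z_e$.

Lower semicontinuity of rank gives $\dim\mathcal E(0)=2$, so $B=0$. The plane $T_\mu\mathcal O$ is then $L$-invariant. It carries a pair of nonzero imaginary eigenvalues, because $A_\mu<0$. By Lemma 2.1, its $\mathcal Q$-orthogonal complement is also invariant. On that complement $\mathcal Q$ is positive definite and nonincreasing along solutions. There are no imaginary eigenvalues there, by Lemma 2.1 and the invertibility of $L$. So all the remaining eigenvalues have negative real part.

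A local center manifold is therefore two dimensional, and it contains all sufficiently small periodic orbits. Each of our orbits bounds an invariant disc in it. The disc contains an equilibrium in its interior, which must be $z_e$. Since the discs shrink to $z_e$, that point is stable on the center manifold. When all other eigenvalues have negative real part, stability on a center manifold implies stability (Carr [1981]). ∎

## 6 Dissipation-Induced Growth of Neutral Modes

We return to an arbitrary group. Theorem 1.1(i) asks that no wobble be silent. Away from resonance it is enough to examine one mode.

**Theorem 6.1.** *Let $A_\mu$ and $\Lambda$ be nondegenerate. Let $i\omega$, $\omega>0$, be a simple eigenvalue of $T$ with eigenvector $e$. Suppose that $A_\mu(e,\bar e)<0$ and that none of $2i\omega,3i\omega,\dots$ is an eigenvalue of $T$. If no silent wobble has $\pi_1=e$, then $z_e$ is unstable.*

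*More precisely, either $L$ has an eigenvalue with positive real part, or there are an integer $\ell\ge2$ and a motion whose distance from $z_e$ has exact order $|t|^{-1/(2\ell-2)}$ as $t\to-\infty$.*

The passage from formal to actual asymptotic solutions is a known technique; see Kuznetsov [1972], Furta [1990], and Kozlov and Furta [2013]. We prove the version that we need. The symbol $O(r^\infty)$ means $O(r^k)$ for every $k$.

**Lemma 6.2.** *Let $q\ge1$ be an integer, and let $P(r)$ be a real matrix, smooth on $[0,r_0]$. Let $f(r,w)$ be real, continuous, and $C^1$ in $w$ for $0<r\le r_0$ and $|w|\le r$. Suppose that*

$$f(r,0)=O(r^\infty),\qquad|D_wf|\le C|w|+O(r^\infty).$$

*Then $r^qw'=P(r)w+f(r,w)$ has a real solution $w=O(r^2)$ on some interval $(0,r_1]$.*

**Proof.** Apply the Hukuhara–Turrittin theorem (Wasow [1965]) to the Taylor series of $P$. It gives an invertible matrix of formal Laurent series in some root $r^{1/\nu}$ that transforms the linear equation into $v'=(\Delta(r)+C_0/r)v$. Here $C_0$ is constant, and $\Delta$ is diagonal with entries polynomial in $r^{-1/\nu}$. A sufficiently long truncation $S(r)$ of this matrix satisfies $S,S^{-1}=O(r^{-b})$ for some $b\geq0$. It transforms the actual linear equation into $v'=(\Delta+O(1/r))v$.

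Write $\|v\|_k=\sup_{0<r\le r_1}r^{-k}\max_j|v_j(r)|$. For each $j$, the function $r\operatorname{Re}\Delta_{jj}$ either is bounded above or tends to $+\infty$ as $r\to0$. Take $k$ large and then $r_1$ small, so that this function is at most $k/2$ in the first case and at least $2k$ in the second.

Use variation of constants, integrating from $0$ in the first case and from $r_1$ in the second. We have

$$\int_0^r(r/\sigma)^{k/2}\sigma^{k-1}d\sigma=\frac{2r^k}{k},\qquad\int_r^{r_1}(r/\sigma)^{2k}\sigma^{k-1}d\sigma\le\frac{r^k}{k}.$$

So $d/dr-\Delta$ has a right inverse of norm at most $2/k$ from $\|\cdot\|_{k-1}$ to $\|\cdot\|_k$. For large $k$, a Neumann series absorbs the term $O(1/r)$.

Transforming back and taking real parts gives a real right inverse $\mathcal G$ of $d/dr-r^{-q}P$. It is bounded from $\|\cdot\|_{k-1+b}$ to $\|\cdot\|_{k-b}$, uniformly for small $r_1$. On the unit ball of $\|\cdot\|_{k-b}$, the map $w\mapsto\mathcal G(r^{-q}f(r,w))$ has Lipschitz constant $O(r_1^{\,k-3b-q+1})$. Its value at $0$ tends to $0$ with $r_1$. For $k\ge3b+q+2$ and small $r_1$ it is a contraction of that ball, and its fixed point is the required solution. ∎

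**Proof of Theorem 6.1.** Assume that $L$ has no eigenvalue with positive real part, and let $\Pi=\{ue+\bar u\bar e:u\in\mathbb C\}$.

The invariant subspace $N$ of Proposition 2.2 either contains $\Pi$ or lies in the sum of the other generalized eigenspaces of $T$. That sum is $A_\mu$-orthogonal to $\Pi$. In the second case $N\oplus\Pi$ would be a nonpositive subspace of dimension greater than $\operatorname{index}A_\mu$, which is impossible. Hence $Be=0$.

By Lemma 2.1, $i\omega$ is an eigenvalue of $L$ of geometric multiplicity one. Its left eigenvector $\mathcal Q\bar e$ pairs nontrivially with $e$, so it is algebraically simple. The same lemma and the invertibility of $L$ show that $ij\omega$ is not an eigenvalue of $L$ for any integer $j\ne\pm1$.

By the formal Poincaré–Dulac theorem and Borel's lemma, there are smooth real coordinates $y$, tangent to the original ones, in which the Taylor series of $X$ contains only resonant monomials. By what we have just shown, $\Pi$ is formally invariant, and on it

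$$\dot u=u\,g(\rho),\qquad\rho=|u|^2,\qquad g(0)=i\omega .$$

Restrict the Taylor series of $s$, $p$, $\pi$ and $H$ to $\Pi$. If $p$ vanished identically there, setting $\bar u=0$ would give a formal solution of (2.1) with $\dot u=i\omega u$, $p=0$ and $s=0$. This would be a silent wobble with $\pi_1=e$. So $p|_\Pi$ has a lowest nonzero homogeneous part, of some degree $\ell\ge2$.

Let $\hat H(\rho)=A_\mu(e,\bar e)\rho+\cdots$ be the mean of $H|_\Pi$ over $\arg u$. Averaging (2.3) gives

$$2\rho\,\hat H'(\rho)\operatorname{Re}g(\rho)=-\operatorname{mean}\langle R\dot s,\dot s\rangle=-c_1\rho^{\ell}+\cdots,\qquad c_1>0. \tag{6.1}$$

Hence $\operatorname{Re}g=c_2\rho^{\ell-1}+\cdots$ with $c_2>0$.

Realize $g$ by a smooth function, and solve $\dot r=r\operatorname{Re}g(r^2)$ and $\dot\theta=\operatorname{Im}g(r^2)$ with $r>0$ small. As $t\to-\infty$, $r$ tends to $0$ with exact order $|t|^{-1/(2\ell-2)}$.

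Let $\Theta$ be the real linear map that acts as $i\operatorname{Im}\lambda/\omega$ on the generalized eigenspace of $L$ for $\lambda$. The group $e^{\theta\Theta}$ is bounded and commutes with the normal form. Therefore $e^{-\theta\Theta}X(e^{\theta\Theta}y)-X(y)$ and its derivative are $O(|y|^\infty)$, uniformly in $\theta$.

Put $e_1=e+\bar e$ and substitute $y=e^{\theta\Theta}(re_1+w)$. We obtain

$$\dot w=\big[DX(re_1)-\operatorname{Im}g(r^2)\,\Theta\big]w+f ,$$

where $f$ satisfies the bounds of Lemma 6.2. With $r$ as independent variable, that lemma applies with $q=2\ell-1$ and gives $w=O(r^2)$. The resulting nonconstant motion tends to $z_e$ in backward time at the stated rate. So $z_e$ is unstable. ∎

## 7 Examples

**Example 1 (A rigid body with one rotor).** The hypothesis of BKMR requires at least two rotors. Consider a single symmetric rotor with friction, with unit axis $v$ and axial moment $J$. The locked tensor $\mathbb I$ is constant, $V=0$ up to normalization, and $\mathcal A=J\,\mathbb I^{-1}v$. By (5.1),

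$$D\mathbb I^{-1}=-[\hat{\mathcal A},\mathbb I^{-1}].$$

This matrix is orthogonal to $\mathbf 1$ and $\mathbb I^{-1}$ for the trace inner product. It vanishes only if $\mathbb I$ is symmetric about $v$. In every other case $\dim\mathcal E=3$, and by Theorem 1.2(a) every steady rotation that is not a local energy minimum is unstable.

In particular, let a triaxial body spin about its minor axis, with the rotor on that same axis. Then $C=0$ and $\Lambda=0$, and the spectrum lies in the closed left half plane. The rotation is nevertheless unstable. ♦

**Example 2 (A symmetric slider).** A body has principal moments $J_1,J_2,J_3$. It carries two masses $m/2$, linked so as to stay at $\pm x$ on the third axis. They are subject to a potential $\frac12k(x-x_0)^2$, with $k,x_0>0$, and to friction with coefficient $R$. Put $s=x-x_0$. Then $\mathcal A=0$ and

$$\mathbb I=\operatorname{diag}(J_1+mx^2,\ J_2+mx^2,\ J_3),\qquad D\mathbb I^{-1}=-2mx\operatorname{diag}(a_1^2,a_2^2,0),$$

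where $\mathbb I^{-1}=\operatorname{diag}(a_1,a_2,a_3)$.

Let the body spin about the third axis, and suppose that $b_j=a_3-a_j>0$ for $j=1,2$ at $s=0$. The second variation is nondegenerate of index two, and $C=0$. The spectrum consists of the roots of $m\lambda^2+R\lambda+k$ and the pair $\pm i\omega$, where $\omega=|\mu|\sqrt{b_1b_2}$.

We have $\dim\mathcal E(0)=2$ exactly when

$$\sigma=2mx_0\left(\frac{a_1^2}{b_1}-\frac{a_2^2}{b_2}\right)$$

vanishes. Since $a^2/(a_3-a)$ is increasing on $(0,a_3)$, this happens exactly when $J_1=J_2$. In that case $\dim\mathcal E(s)=2$ for all small $s$. By Theorem 1.2(b), *the spin is stable if and only if $J_1=J_2$.*

For $J_1\ne J_2$ we can compute the rate in Theorem 6.1. The linear wobble of energy $-\varepsilon$ is

$$\pi_1=\sqrt{2\varepsilon/b_1}\,\cos\phi,\qquad\pi_2=\sqrt{2\varepsilon/b_2}\,\sin\phi,\qquad|\dot\phi|=\omega .$$

The quadratic part of $s$ on the formal invariant plane therefore solves

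$$m\ddot s+R\dot s+ks=\text{const}+\tfrac12\sigma\varepsilon\cos2\phi .$$

Thus $\ell=2$, and the leading term of the mean of $R\dot s^2$ is $\Gamma\varepsilon^2$, where

$$\Gamma=\frac{R\,\omega^2\sigma^2}{2\left[(k-4m\omega^2)^2+4R^2\omega^2\right]} .$$

By (6.1), the motion constructed in §6 has energy $H(t)\sim-1/(\Gamma|t|)$ as $t\to-\infty$. ♦

**Example 3 (A stretchable body in four dimensions).** Let the configurations be the matrices $g\operatorname{diag}(y_1,\dots,y_4)$, with $g\in SO(4)$ and $y_j>0$. Take the Euclidean kinetic energy and any analytic potential $V(y)$. With $x_j=y_j^2$, the Euler equation and the force are

$$\dot\xi_{ij}=c_{ij}(\xi^2)_{ij},\qquad c_{ij}=\frac{x_i-x_j}{x_i+x_j},\qquad F_j=-y_j\sum_i\xi_{ij}^2 .$$

Consider a relative equilibrium with nondegenerate Arnold form that rotates in two principal planes, with $\xi_{12}=\alpha$ and $\xi_{34}=\beta$. Vectors tangent to the orbit have only the entries $13$, $14$, $23$ and $24$, so $C=0$. We claim that there is no silent wobble if

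$$x_1\ne x_2\qquad\text{and}\qquad x_1x_2\ne x_3x_4 . \tag{7.1}$$

Along a silent wobble, the four sums $\sum_i\xi_{ij}^2$ are constant. Subtract the second from the first and the fourth from the third. For the leading coefficient $\eta$ of the wobble, expressed as an angular velocity, this gives $\eta_{13}^2=\eta_{24}^2$ and $\eta_{14}^2=\eta_{23}^2$. The coefficient $\eta$ also satisfies, for some $\lambda\neq0$,

$$\begin{aligned}\lambda\eta_{13}&=c_{13}(\alpha\eta_{23}-\beta\eta_{14}),&\qquad\lambda\eta_{24}&=c_{24}(\beta\eta_{23}-\alpha\eta_{14}),\\ \lambda\eta_{14}&=c_{14}(\alpha\eta_{24}+\beta\eta_{13}),&\qquad\lambda\eta_{23}&=-c_{23}(\alpha\eta_{13}+\beta\eta_{24}).\end{aligned}$$

In each row, the two expressions in parentheses have equal squares, and so do the two left hand sides. If $c_{13}^2\neq c_{24}^2$, the first row forces $\eta_{13}=\eta_{24}=0$, and the second row then gives $\eta=0$. Likewise $\eta=0$ if $c_{14}^2\ne c_{23}^2$.

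A silent wobble therefore requires both $c_{13}^2=c_{24}^2$ and $c_{14}^2=c_{23}^2$. Since $x_1x_2\neq x_3x_4$, these equalities say that $x_1x_4=x_2x_3$ and $x_1x_3=x_2x_4$. They force $x_1=x_2$, which proves the claim.

By Theorem 1.1, every such rotation that satisfies (7.1) and is not a local minimum of the energy is unstable. The conclusion holds at every resonance of the two wobble frequencies, including $1:1$, and for degenerate potentials. ♦

## References

Arsenault, E. and G. Mazzone [2023] Stability and long-time behaviour of a rigid body containing a damper, arXiv:2303.09356.

Bierstone, E. and P.D. Milman [1988] Semianalytic and subanalytic sets, *Publ. Math. IHÉS* **67**, 5–42.

Bloch, A.M., P.S. Krishnaprasad, J.E. Marsden and T.S. Ratiu [1994] Dissipation induced instabilities, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **11**, 37–90. (Numbering here follows the 1993 preprint.)

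Carr, J. [1981] *Applications of Centre Manifold Theory.* Springer.

Cheng, M., Z. Lin and Y. Wang [2026] Secular instability and the turning-point principle for rigidly rotating viscous stars, arXiv:2609.10098.

Chirka, E.M. [1989] *Complex Analytic Sets.* Kluwer.

Efroimsky, M. and A. Lazarian [2000] Inelastic dissipation in wobbling asteroids and comets, *Mon. Not. R. Astron. Soc.* **311**, 269–278.

Furta, S.D. [1990] Asymptotic solutions of systems of differential equations in the case of purely imaginary eigenvalues, *Differ. Equ.* **26**, 988–991.

Haus, E. and D. Bambusi [2012] Asymptotic behavior of an elastic satellite with internal friction, arXiv:1212.0816.

Hautus, M.L.J. [1969] Controllability and observability conditions of linear autonomous systems, *Indag. Math.* **31**, 443–448.

Ilyashenko, Yu. and S. Yakovenko [2008] *Lectures on Analytic Differential Equations.* American Mathematical Society.

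Kevrekidis, P.G., D.E. Pelinovsky and A. Saxena [2015] When linear stability does not exclude nonlinear instability, *Phys. Rev. Lett.* **114**, 214101.

Kozlov, V.V. [1981] Instability of equilibrium in a potential field, taking account of viscous friction forces, *Prikl. Mat. Mekh.* **45**, 570–572.

Kozlov, V.V. and S.D. Furta [2013] *Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations.* Springer.

Krasovskii, N.N. [1963] *Stability of Motion.* Stanford University Press.

Krechetnikov, R. and J.E. Marsden [2007] Dissipation-induced instabilities in finite dimensions, *Rev. Mod. Phys.* **79**, 519–553.

Kuznetsov, A.N. [1972] Differentiable solutions to degenerate systems of ordinary equations, *Funct. Anal. Appl.* **6**, 119–127.

Maddocks, J.H. and M.L. Overton [1995] Stability theory for dissipatively perturbed Hamiltonian systems, *Comm. Pure Appl. Math.* **48**, 583–610.

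Ostrowski, A. and H. Schneider [1962] Some theorems on the inertia of general matrices, *J. Math. Anal. Appl.* **4**, 72–84.

Peiffer, K. and A.Ya. Savchenko [2000] On passive stabilization in critical cases, *J. Math. Anal. Appl.* **244**, 106–119.

Simo, J.C., D. Lewis and J.E. Marsden [1991] Stability of relative equilibria I: The reduced energy-momentum method, *Arch. Rational Mech. Anal.* **115**, 15–59.

Wasow, W. [1965] *Asymptotic Expansions for Ordinary Differential Equations.* Interscience.

Wimmer, H.K. [1974] Inertia theorems for matrices, controllability, and linear vibrations, *Linear Algebra Appl.* **8**, 337–343.
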